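\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\owF}{\mathsf{ow}\calf}
\newcommand{\owCC}{\mathsf{owCC}}
\newcommand{\CCU}{\mathsf{CCU}}
\newcommand{\owCCU}{\mathsf{owCCU}}
\newcommand{\Id}{\mathrm{Id}}

\title{Contextual Uncertainty without Correlated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds $x$, Bob holds $y$, and Bob wants the value $g(x,y)$, but Alice knows only an
approximation $f$ of the function $g$. Ghazi, Komargodski, Kothari and Sudan proved that a $k$-bit
one-way protocol for $g$ can be replaced in this setting by one with $O(k(1+I))$ bits, where $I$ is
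the mutual information between the inputs. Their proof relies on the correlated sampling protocol
of Braverman and Rao.

We give a one-page proof from first principles that needs no sampling protocol. Alice reads a
public list of random points and labels the $j$th point exactly when its likelihood ratio is at
least $j/m$, for a fixed parameter $m$. The resulting bound depends slightly better on the error
than the original one. Separately, we shorten the proof of the accompanying $\Omega(\sqrt n)$
lower bound.
\end{abstract}

\section{Introduction}

Messages can be short when the sender knows what the receiver intends to do with them. Often this
knowledge is only approximate, and one would like to know how much of the saving survives. Ghazi,
Komargodski, Kothari and Sudan~\cite{GKKS} turned this into a question of communication complexity
and showed that, for one-way protocols, the loss is controlled by the correlation between the
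players' inputs. This paper gives a simpler proof of their theorem. We first recall the model and
state the results, and then compare the proof with earlier ones.

\paragraph{Model.}
As in the distributional version of Yao's model~\cite{Yao}, a pair $(x,y)$ is drawn from a publicly
known distribution $\mu$, with $x$ going to Alice and $y$ to Bob. In addition, an adversary hands
Alice a Boolean function $f$ and Bob a Boolean function $g$. The two functions are promised to be
close under $\mu$, and to be cheap to compute for players who both know them. Neither player sees
the other's function. With the help of public coins, Bob must output $g(x,y)$ with good
probability.

\paragraph{Results.}
Let $\owF^\mu_{k,\epsilon,\delta}$ consist of the pairs $(f,g)$ that disagree with probability at
most $\delta$ and in which each function has a $k$-bit one-way protocol with error at most
$\epsilon$. Let $\owCCU^\mu_\gamma(\calf)$ be the worst-case length of the best one-way protocol
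that has error at most $\gamma$ on every pair in $\calf$, and let $\CCU^\mu_\gamma(\calf)$ be its
two-way analogue. We write $I=I(X;Y)$ for the mutual information under $\mu$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all finite sets $X,Y$, all
distributions $\mu$ on $X\times Y$, all $k,\epsilon,\delta\ge0$ and all $\theta>0$:
\[
\owCCU^\mu_{\epsilon+2\delta+\theta}\bigl(\owF^\mu_{k,\epsilon,\delta}\bigr)
\le \frac{c\,(k+1)}{\theta^2}\Bigl(1+\frac{I}{\theta}\Bigr).
\]
\end{theorem}

For $\theta\le1/2$ we have $1\le\log(1/\theta)$ and $I/\theta\le I/\theta^2$. For $\theta\ge1/2$ the
left-hand side is zero, since Bob can toss a coin. The main theorem of~\cite{GKKS} therefore
follows.\footnote{It is stated there for $\theta>0$. For $\theta>1$ its left-hand side is zero and
there is nothing to prove, except that the expression on the right may become negative.}

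\begin{corollary}[{\cite[Theorem 1.1]{GKKS}}]\label{cor:gkks}
With the same notation, for $0<\theta\le1$,
\[
\owCCU^\mu_{\epsilon+2\delta+\theta}\bigl(\owF^\mu_{k,\epsilon,\delta}\bigr)
\le \frac{c\,(k+\log(1/\theta))}{\theta^2}\Bigl(1+\frac{I}{\theta^2}\Bigr).
\]
\end{corollary}

The simplification comes from asking for less. The original proof has the players agree on exact,
independent samples from the distribution of $y$ given $x$. But Bob uses the samples only to count
the mistakes of a few candidate functions. It is enough that these counts be sums of independent
indicators with nearly the right means, and a deterministic threshold rule achieves that. The
proof uses no outside result beyond Jensen's inequality and the usual estimate for a sum of
binomial coefficients.

The same authors showed that some dependence on $I$ is unavoidable. As a supplement, independent
of Theorem~\ref{thm:main}, we give a short proof of that result too.

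\begin{theorem}[{\cite[Theorem 1.3]{GKKS}, with an explicit constant}]\label{thm:lb}
For every $n\ge1$ and $0<\delta\le1$ there are a distribution $\mu$ on $\zo^n\times\zo^n$ and a
family $\calf\subseteq\owF^\mu_{1,0,\delta}$ such that, for all $0<\epsilon\le1/2$,
\[
\CCU^\mu_{1/2-\epsilon}(\calf)\ge\sqrt{\delta n}/8-\log(1/\epsilon).
\]
\end{theorem}

\paragraph{Contrast with prior work.}
Letting Alice label public points and Bob fit a hypothesis to the labels is an idea of Kremer,
Nisan and Ron~\cite{KNR}; see also~\cite{BJKS}. Taking the hypotheses from Bob's own protocol for
$g$ is due to~\cite{GKKS}. We keep both ideas, and change how the points are chosen.

For non-product distributions, the proof in~\cite{GKKS} invokes the interactive sampler of
Braverman and Rao~\cite{BR} on a product of $m$ conditional distributions. It then bounds the
expected cost, converts the sampler into a one-way protocol of bounded length, and carries the
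event that sampling fails through the error analysis. Our rule replaces this whole stage. We know
of no other proof of Corollary~\ref{cor:gkks} for general $\mu$. The follow-up work of Ghazi and
Sudan~\cite{GS} concerns weaker kinds of randomness and stronger lower bounds.

When both players know the function, Jain and Zhang~\cite{JZ} had earlier bounded the one-way cost
by $O(1+I)$ times the VC dimension, using the sampler of Harsha, Jain, McAllester and
Radhakrishnan~\cite{HJMR}. Bottesch, Gavinsky and Klauck~\cite{BGK} improved the dependence on the
error by combining the substate theorem~\cite{JRS} with a net of the rows of the function. The
players must agree on that net, so their argument does not apply under uncertainty.

The closest relatives of our rule are the Poisson functional representation of Li and
El~Gamal~\cite{LE} and the ordered random coding of Theis and Yosri~\cite{TY};
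Yehudayoff~\cite{Yeh} gives a short recent account of the former. These methods attach a random
arrival time to each candidate and select the candidate that minimizes the time divided by the
likelihood ratio. We replace the $j$th time by the number $j$, and keep every candidate whose
quotient is at most $m$. There is then no Poisson process, and no winner whose distribution has to
be determined. The two estimates in our analysis are standard, and we prove both. The truncation
estimate is a form of the classical substate theorem, close to the one used by Block and
Polyanskiy~\cite{BP}. The other is the usual bound on an expected maximum~\cite{BLM}.

For Theorem~\ref{thm:lb}, the construction and the reduction to a spectral norm are those
of~\cite{GKKS}. Our change is to replace their diagonalization of a $4\times4$ matrix with an
anticommutation identity, a device familiar from, for example,~\cite{Huang}.

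\paragraph{Organization.}
Section~\ref{sec:model} fixes the definitions. Section~\ref{sec:ub} proves Theorem~\ref{thm:main},
and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Section~\ref{sec:conc} closes with open
questions.

\section{The Uncertain Communication Complexity Model}\label{sec:model}

\subsection{Communication Complexity}

Logarithms are to base $2$, $[N]=\{1,\dots,N\}$, and $s_+=\max(s,0)$. Let $\mu$ be a distribution
on a finite set $X\times Y$. We discard the elements to which the marginals $\mu_X,\mu_Y$ give
probability zero, and write $\mu_{Y|x}$ for the distribution of $y$ given $x$. The
\emph{likelihood ratio} is
\[
r(x,y)=\frac{\mu(x,y)}{\mu_X(x)\mu_Y(y)} .
\]
Thus $\mu_{Y|x}(y)=\mu_Y(y)\,r(x,y)$. Under the product distribution $\mu_X\times\mu_Y$ we have
$\Ex[r]=1$ and $\Ex[r\log r]=I$, with the convention $0\log0=0$.

For $f,g\colon X\times Y\to\zo$, put $\delta_\mu(f,g)=\Pr_\mu[f(x,y)\ne g(x,y)]$. We write
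$\owCC^\mu_\epsilon(g)\le k$ if $g$ has a $k$-bit one-way protocol with error at most $\epsilon$
under $\mu$. After fixing its coins, such a protocol consists of a message map
$\pi\colon X\to[L]$ with $L\le2^k$ and output functions $B_1,\dots,B_L\colon Y\to\zo$ such that
\begin{equation}\label{eq:standard}
\Pr_{\mu}\bigl[B_{\pi(x)}(y)\ne g(x,y)\bigr]\le\epsilon .
\end{equation}

\subsection{Uncertain Communication Complexity}

\begin{definition}[\cite{GKKS}]
Let $\calf$ be a family of pairs of Boolean functions on $X\times Y$. Consider public-coin
protocols in which Alice receives $(f,x)$ and Bob receives $(g,y)$. Require that, for each
$(f,g)\in\calf$, Bob's output differ from $g(x,y)$ with probability at most $\gamma$ over
$(x,y)\sim\mu$ and the coins. Then $\CCU^\mu_\gamma(\calf)$ is the least worst-case communication
of such a protocol, and $\owCCU^\mu_\gamma(\calf)$ is the least when only Alice speaks.
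\end{definition}

The family in our theorems is
\[
\owF^\mu_{k,\epsilon,\delta}=\bigl\{(f,g):\ \delta_\mu(f,g)\le\delta,\
\owCC^\mu_\epsilon(f)\le k,\ \owCC^\mu_\epsilon(g)\le k\bigr\}.
\]

\section{One-way Communication with Contextual Uncertainty}\label{sec:ub}

\subsection{Overview of Protocol}

Knowing $g$, Bob can list the functions $B_1,\dots,B_L$. On average over $x$, one of them is within
$\epsilon+\delta$ of $f(x,\cdot)$ under $\mu_{Y|x}$. He can find one that is almost as good by
testing them on about $m=O((k+1)/\theta^2)$ points labelled by Alice. The obstacle is that the
points should be spread according to $\mu_{Y|x}$, which Bob does not know.

Draw public points $y_1,y_2,\dots$ from $\mu_Y$ instead, and let Alice
\[
\text{keep } y_j \quad\text{if and only if}\quad j\le m\cdot r(x,y_j).
\]
A given element $y$ is eligible in the first $\lfloor m\,r(x,y)\rfloor$ positions, and it appears
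in each with probability $\mu_Y(y)$. So, up to rounding, it is kept $m\,\mu_{Y|x}(y)$ times in
expectation, which is the frequency we want. Little is lost by stopping the list at length
$m\cdot2^{O(1+I/\theta)}$, and then the kept positions cost $O(1+I/\theta)$ bits each to name. For
a product distribution $r=1$, and Alice just keeps the first $m$ points.

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $\theta<1/2$. Set
\[
\alpha=\theta/6,\qquad m=\lceil (k+2)/\alpha^2\rceil,\qquad
t=1+\lfloor I/\alpha\rfloor,\qquad T=2^t .
\]
Fix $(f,g)\in\owF^\mu_{k,\epsilon,\delta}$. Bob chooses $\pi,B_1,\dots,B_L$ as
in~\eqref{eq:standard}, using $g$ alone.

\paragraph{The protocol.}
\begin{enumerate}
\item The public coins are independent samples $y_1,\dots,y_{mT}$ from $\mu_Y$.
\item Alice forms $S=\{j\in[mT]: j\le m\,r(x,y_j)\}$. She sends $\{(j,f(x,y_j)):j\in S\}$ if
$|S|\le2m$, and the empty set otherwise.
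\item Bob finds the first index $i^*\in[L]$ that minimizes the number of received pairs $(j,b)$
with $B_{i^*}(y_j)\ne b$. He outputs $B_{i^*}(y)$.
\end{enumerate}
The message is a subset of $[mT]\times\zo$ of size at most $2m$. There are
$\sum_{s\le2m}\binom{2mT}{s}\le(eT)^{2m}$ such subsets, so it always fits in
\[
2m(t+2)=O\Bigl(\frac{k+1}{\theta^2}\Bigl(1+\frac I\theta\Bigr)\Bigr)\text{ bits.}
\]

\paragraph{Analysis.}
Fix $x$. For $A\subseteq Y$ let $Z(A)=|\{j\in S:y_j\in A\}|$. This is a sum of independent
indicators, since the $j$th depends only on $y_j$. Counting the positions in which each $y$ is
eligible gives
\[
\Ex Z(A)=m\,\nu_x(A),\qquad\text{where}\quad
\nu_x(A)=\sum_{y\in A}\mu_Y(y)\min\Bigl\{\frac{\lfloor m\,r(x,y)\rfloor}{m},\,T\Bigr\}.
\]
The minimum is at most $r(x,y)$, so $\nu_x\le\mu_{Y|x}$ pointwise. Writing $\eta_x=1-\nu_x(Y)$ for
the missing mass, we get
\begin{equation}\label{eq:sandwich}
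\nu_x(A)\le\mu_{Y|x}(A)\le\nu_x(A)+\eta_x\qquad\text{for all }A\subseteq Y.
\end{equation}

\medskip\noindent\emph{Step 1: little mass is missing.}
The function $\varphi(r)=\int_1^r\log s\,ds=r\log r-(r-1)\log e$ is nonnegative on $[0,\infty)$.
Its slope beyond $T$ is at least $t$, so $\varphi(r)\ge t\,(r-T)_+$. Its mean under
$\mu_X\times\mu_Y$ is $I$. The minimum in the definition of $\nu_x$ falls short of $r$ by at most
$1/m+(r-T)_+$. Hence
\begin{equation}\label{eq:mass}
\Ex_{x\sim\mu_X}[\eta_x]\le\frac1m+\Ex_{\mu_X\times\mu_Y}\bigl[(r-T)_+\bigr]
\le\frac1m+\frac It\le2\alpha .
\end{equation}

\medskip\noindent\emph{Step 2: the counts are near their means.}
Let $A_i=\{y:B_i(y)\ne f(x,y)\}$, and let $\Delta$ be the maximum of $|Z(A)/m-\nu_x(A)|$ over
$A\in\{A_1,\dots,A_L,Y\}$. For $\lambda=\pm\alpha$, an indicator with mean $p$ has exponential
moment $1+p(e^\lambda-1)\le e^{p(\lambda+\alpha^2)}$. By independence and $\Ex Z(A)\le m$, it
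follows that $\Ex\,e^{\lambda(Z(A)-\Ex Z(A))}\le e^{\alpha^2m}$. Now apply Jensen's inequality, and
bound the maximum by the sum over all $L+1$ sets and both signs:
\[
e^{\alpha m\,\Ex\Delta}\le\Ex\,e^{\alpha m\Delta}\le2(L+1)\,e^{\alpha^2m}\le e^{2\alpha^2m}.
\]
The last step uses $2(L+1)\le2^{k+2}\le e^{\alpha^2m}$. Thus $\Ex\Delta\le2\alpha$ for every $x$.

\medskip\noindent\emph{Step 3: Bob chooses well.}
For every outcome of the coins,
\begin{equation}\label{eq:choice}
\mu_{Y|x}(A_{i^*})\le\mu_{Y|x}(A_{\pi(x)})+\eta_x+2\Delta .
\end{equation}
Indeed, if $Z(Y)=|S|>2m$, then $\Delta>1$ and~\eqref{eq:choice} is trivial. Otherwise $i^*$
minimizes $Z(A_i)$, so $\nu_x(A_{i^*})\le\nu_x(A_{\pi(x)})+2\Delta$, and~\eqref{eq:sandwich}
gives~\eqref{eq:choice}.

The index $i^*$ is chosen without looking at $y$. So the left side of~\eqref{eq:choice} is the
probability, given $x$ and the coins, that Bob's output differs from $f(x,y)$. Also
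$\Ex_x[\mu_{Y|x}(A_{\pi(x)})]\le\epsilon+\delta$, by~\eqref{eq:standard} and
$\delta_\mu(f,g)\le\delta$. Averaging~\eqref{eq:choice} over $x$ and the coins yields
\[
\Pr\bigl[B_{i^*}(y)\ne f(x,y)\bigr]\le\epsilon+\delta+2\alpha+4\alpha=\epsilon+\delta+\theta .
\]
Replacing $f$ by $g$ adds at most $\delta$, which proves the theorem. \qed

\section{Lower Bound for Non-Product Distributions}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. Put $p=\sqrt{\delta/(4n)}\le1/2$. Let $x,u,z,w\in\F_2^n$ be
independent, where $x,u$ are uniform and $z,w$ have independent coordinates equal to $1$ with
probability $p$. Let $\mu$ be the distribution of $(x,x+z)$. With $|\cdot|$ denoting Hamming
weight, define
\[
f_u(x,y)=\langle u,x+y\rangle,\qquad \calf=\{(f_u,f_v):|u+v|\le4pn\}.
\]
The single bit $\langle u,x\rangle$ lets Bob compute $f_u$. The functions $f_u$ and $f_v$ can
disagree only when the supports of $z$ and $u+v$ meet. For a pair in $\calf$ this has probability
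at most $4p^2n=\delta$. Hence $\calf\subseteq\owF^\mu_{1,0,\delta}$.

Suppose that a $C$-bit protocol has error at most $1/2-\epsilon$ on $\calf$. We must show that
$C\ge pn/4-\log(1/\epsilon)$, so we may assume $pn/4>\log(1/\epsilon)$. Markov's inequality for
$2^{|w|}$ then gives
\[
\Pr[\,|w|>4pn\,]\le(1+p)^n2^{-4pn}\le2^{-2pn}\le\epsilon^8\le\epsilon/2 .
\]
Run the protocol on $(f_u,x)$ and $(f_{u+w},x+z)$, stopping it after $C$ bits. For some fixing of
the coins, its output equals $\langle u+w,z\rangle$ with probability at least $1/2+\epsilon/2$.
Each of the at most $2^C$ transcripts corresponds to a rectangle, on which the output depends only
on Bob's input. One transcript therefore supplies functions
$a,b\colon\F_2^n\times\F_2^n\to\{-1,0,1\}$ with
\begin{equation}\label{eq:disc}
\epsilon\,2^{-C}\le\Ex\bigl[a(u,x)\,b(u+w,x+z)\,(-1)^{\langle u+w,z\rangle}\bigr]
=\Ex\bigl[a\cdot M^{\otimes n}b\bigr]\le\|M\|^n .
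\end{equation}
Here $\|\cdot\|$ is the spectral norm, and $M$ is the one-coordinate operator
$(Mh)(u,x)=\Ex_{w,z}[(-1)^{(u+w)z}h(u+w,x+z)]$ on functions $h\colon\F_2^2\to\mathbb R$.

Define $(Ph)(u,x)=h(u+1,x)$ and $(Qh)(u,x)=(-1)^uh(u,x+1)$. The four values of $(w,z)$ give
\[
M=(1-p)^2\,\Id+p(1-p)(P+Q)+p^2PQ .
\]
Both $P$ and $Q$ are symmetric, $P^2=Q^2=\Id$, and $PQ=-QP$. Thus $(P+Q)^2=2\,\Id$, so
$\|P+Q\|=\sqrt2$. By the triangle inequality,
\[
\|M\|\le(1-p)^2+\sqrt2\,p(1-p)+p^2=1-(2-\sqrt2)\,p(1-p)\le1-p/4\le2^{-p/4}.
\]
Together with~\eqref{eq:disc}, this gives
$C\ge pn/4-\log(1/\epsilon)=\sqrt{\delta n}/8-\log(1/\epsilon)$. \qed

\section{Conclusion and Future Directions}\label{sec:conc}

One-way communication under contextual uncertainty does not require the players to simulate samples
from $\mu_{Y|x}$. Matching expected frequencies is enough, and the correlation between the inputs
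enters the proof only through the estimate~\eqref{eq:mass}.

Two questions of~\cite{GKKS} are not addressed by our argument. The first is the right dependence
on $I$: at constant error, the upper bound is $O(k(1+I))$, while the one-way lower bound
of~\cite{GS} is $\Omega(\sqrt{kI})$. The second is whether a similar theorem holds when $g$ is only
assumed to have a cheap two-way protocol. In that case Bob no longer has an evident short list of
candidates for $g(x,\cdot)$.

\begin{thebibliography}{GKKS16}

\bibitem[BGK15]{BGK} R.~Bottesch, D.~Gavinsky and H.~Klauck.
Correlation in hard distributions in communication complexity. \emph{RANDOM}, 2015.
arXiv:1508.05189.

\bibitem[BJKS02]{BJKS} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar.
Information theory methods in communication complexity. \emph{CCC}, 2002.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

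\bibitem[BP23]{BP} A.~Block and Y.~Polyanskiy.
The sample complexity of approximate rejection sampling with applications to smoothed online
learning. \emph{COLT}, 2023. arXiv:2302.04658.

\bibitem[BR11]{BR} M.~Braverman and A.~Rao.
Information equals amortized communication. \emph{FOCS}, 2011.

\bibitem[GKKS16]{GKKS} B.~Ghazi, I.~Komargodski, P.~Kothari and M.~Sudan.
Communication with contextual uncertainty. \emph{SODA}, 2016; journal version in
\emph{Computational Complexity}. Theorem numbers and proofs refer to arXiv:1504.04813.

\bibitem[GS17]{GS} B.~Ghazi and M.~Sudan.
The power of shared randomness in uncertain communication. \emph{ICALP}, 2017. arXiv:1705.01082.

\bibitem[HJMR10]{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan.
The communication complexity of correlation. \emph{IEEE Trans.\ Inform.\ Theory} 56, 2010.

\bibitem[Hua19]{Huang} H.~Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
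\emph{Ann.\ of Math.} 190, 2019.

\bibitem[JRS02]{JRS} R.~Jain, J.~Radhakrishnan and P.~Sen.
Privacy and interaction in quantum communication complexity and a theorem about the relative
entropy of quantum states. \emph{FOCS}, 2002.

\bibitem[JZ09]{JZ} R.~Jain and S.~Zhang.
New bounds on classical and quantum one-way communication complexity.
\emph{Theoret.\ Comput.\ Sci.} 410, 2009. arXiv:0802.4101.

\bibitem[KNR99]{KNR} I.~Kremer, N.~Nisan and D.~Ron.
On randomized one-round communication complexity. \emph{Computational Complexity} 8, 1999.

\bibitem[LE18]{LE} C.~T.~Li and A.~El~Gamal.
Strong functional representation lemma and applications to coding theorems.
\emph{IEEE Trans.\ Inform.\ Theory} 64, 2018.

\bibitem[TY22]{TY} L.~Theis and N.~Yosri.
Algorithms for the communication of samples. \emph{ICML}, 2022.

\bibitem[Yao79]{Yao} A.~C.-C.~Yao.
Some complexity questions related to distributive computing. \emph{STOC}, 1979.

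\bibitem[Yeh26]{Yeh} A.~Yehudayoff.
A note on shifting distributions via Poisson races. arXiv:2608.26996, 2026.

\end{thebibliography}
\end{document}
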